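\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\aaa}{\mathbb{A}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\lie}{\mathfrak{g}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Atomicity and sets of lengths in monogenic semidomains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dichotomy for the multiplicative arithmetic of the semidomains $S_\alpha=\nn_0[\alpha]$, where $\alpha\in\cc$. Suppose that $S_\alpha$ has the finite factorization property or has no nontrivial units. Then either $\zz[\alpha]=S_\alpha\cup-S_\alpha$, so that $S_\alpha$ has the arithmetic of the ring $\zz[\alpha]$, or every finite nonempty multiset of integers greater than $1$ is the multiset of factorization lengths of an element. We list the generators of the first kind. For all remaining generators, we prove that atomicity is equivalent to bounded factorization and that Schanuel's conjecture excludes both. Under that conjecture, the dichotomy therefore covers every atomic $S_\alpha$. We also characterize bounded factorization, in terms of the closure of $\zz[\alpha]^\times$, whenever the minimal polynomial of $\alpha$ is simple or has a single positive root. Bounded and finite factorization turn out to differ already for quadratic generators.
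\end{abstract}

\maketitle

\section{Introduction}

Since the work of Anderson, Anderson, and Zafrullah~\cite{AAZ90}, the failure of unique factorization has been graded by the finite factorization property, the bounded factorization property, the ascending chain condition on principal ideals (ACCP), and atomicity. Finer information is carried by sets of lengths, for which two opposite behaviors are known. In an order of a number field, sets of lengths are highly structured and have uniformly bounded gaps~\cite{GH06}. By contrast, Kainrath~\cite{fK99} proved that every finite nonempty subset of $\nn_{\ge2}$ is a set of lengths in a Krull monoid with infinite class group and prime divisors in all classes. Frisch~\cite{sF13} obtained the same conclusion for the ring of integer-valued polynomials.

\smallskip
We consider these matters for the monogenic semidomains
\[
S_\alpha:=\{f(\alpha):f\in\nn_0[x]\},\qquad \alpha\in\cc .
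\]
Their additive monoids were investigated by Chapman, Gotti, and Gotti~\cite{CGG20}, by Correa-Morris and Gotti~\cite{CG22}, and by Chen, Gotti, Lu, and Yao~\cite{CGLY26}. Early multiplicative results are due to Cesarz, Chapman, McAdam, and Schaeffer~\cite{CCMS09}, who treated elasticity for some quadratic generators, and to Campanini and Facchini~\cite{CF19}, who treated $\nn_0[x]$. Much later work was prompted by the Bi-UF Positive Conjecture~\cite{BCG21}, for which a proof has now been given by Graia~\cite{oG26}.

\smallskip
For $q\in\qq_{>0}$, Deng, Gotti, and Zeng~\cite{DGZ26} showed that $S_q$ is half-factorial only when $q$ or $q^{-1}$ is an integer. Gotti, Karumbu, Kim, and Wang~\cite{GKKW26} found non-atomic $S_q$ and recorded that finite factorization, bounded factorization, and the ACCP coincide for rational generators. Our starting point is the paper of Dani, Gotti, Li, and Paladiya~\cite{DGLP26} on algebraic generators. They determined when $S_\alpha$ has finite factorization, proved that bounded factorization is equivalent to the ACCP, and gave a sufficient condition for non-atomicity. They also exhibited an element of $S_{1/\sqrt2}$ with factorizations of lengths $2$ and $3$. Their work leaves open which sets of lengths occur, which $S_\alpha$ have bounded factorization, and which are atomic.

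\smallskip
Our main result, Theorem~\ref{thm:main}, says that there is nothing between the two behaviors described above. Assume that $S_\alpha$ has finite factorization or a trivial group of units. If $\zz[\alpha]=S_\alpha\cup-S_\alpha$, then factorizations in $S_\alpha$ are those of $\zz[\alpha]$. This happens exactly when $\alpha$ is an algebraic number without positive conjugates, a positive integer, or a conjugate of the reciprocal of a Perron number having no other positive conjugate. \emph{For every other such $\alpha$ and all integers $\ell_1,\dots,\ell_k\ge2$, some element of $S_\alpha$ has exactly $k$ factorizations, and their lengths are $\ell_1,\dots,\ell_k$.} This applies, for instance, to $\nn_0[x]$, to $S_{1/\sqrt2}$, to $S_\alpha$ for every real $\alpha>1$ outside $\nn$, and to every non-factorial $S_q$.

\smallskip
The generators excluded by the assumption form an explicit family of reciprocals of roots of Perron numbers. In Section~\ref{sec:atom} we use unit equations to prove that, for these generators, atomicity is equivalent to bounded factorization. We then show that none of them gives an atomic semidomain if Schanuel's conjecture holds, and we obtain the same conclusion unconditionally for part of the family. In Section~\ref{sec:bf} we characterize bounded factorization when the units are trivial and the minimal polynomial is simple or has one positive root. This gives a quadratic $S_\alpha$ with bounded but not finite factorization. It also gives a quadratic $S_\alpha$ for which failure of bounded factorization is equivalent to a case of the four exponentials conjecture, so transcendence questions are intrinsic to the classification. Section~\ref{sec:lengths} proves the dichotomy.

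\smallskip
We leave two questions open. We do not decide whether atomicity implies the ACCP when the units are trivial. Also, when the minimal polynomial is not simple and has several positive roots, we obtain only a sufficient condition for bounded factorization.

\section{Preliminaries}

\subsection{General Notation}

We write $\nn$ for the positive integers, $\nn_0:=\nn\cup\{0\}$, and $\aaa$ for the field of algebraic numbers. The minimal polynomial of $\alpha\in\aaa$ is $m_\alpha$, and it is \emph{simple} if $\gcd\supp m_\alpha=1$. A real algebraic integer $\lambda>1$ is \emph{weak Perron} if none of its conjugates has larger modulus, and \emph{Perron} if all the others have smaller modulus. A Laurent polynomial is \emph{binary} if its coefficients lie in $\{0,1\}$.

\subsection{Atomicity and Factorization}

Monoids are commutative and cancellative, and factorizations into atoms are counted up to order and associates, as in~\cite{GH06}. Factorization terminology for a semidomain $S$ refers to the multiplicative monoid $S^*:=S\setminus\{0\}$. We call $S$ \emph{Furstenberg} if each nonunit of $S^*$ is divisible by an atom. An atomic $S$ is an \emph{FFS} if each element of $S^*$ has finitely many factorizations, or equivalently finitely many divisors up to associates. It is a \emph{BFS} if each element has finitely many factorization lengths. The \emph{set of distances} of $S$ consists of the differences between consecutive factorization lengths of its elements. The following term is taken from~\cite{FW23}.

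\begin{definition}
A semidomain has a \emph{full system of multisets of lengths} if, for all $k\in\nn$ and $\ell_1,\dots,\ell_k\in\nn_{\ge2}$, it has an element with exactly $k$ factorizations, whose lengths are $\ell_1,\dots,\ell_k$.
\end{definition}

\subsection{Algebraic Monogenic Semidomains}\label{sub:alg}

For $\alpha\in\aaa$, put $R:=\zz[\alpha]$, $L:=\qq(\alpha)$, and $\oo:=\oo_L[\alpha]$. Then $\oo$ is the ring of elements of $L$ that are integral away from the primes in the denominator of $\alpha$, and $m\oo\subseteq R$ for some $m\in\nn$. The quotients of $R$ by nonzero ideals are finite, and $R^\times$ has finite index in the finitely generated group $\oo^\times$; see the proofs of \cite[Proposition~6.4 and Theorem~6.9]{DGLP26}.

If $\alpha$ has no nonnegative conjugate, then $S_\alpha=R$ by \cite[Proposition~2.3]{DGLP26}. Conjugate generators give isomorphic semidomains. We may therefore concentrate on \emph{normalized} $\alpha$, meaning positive algebraic numbers with no larger positive conjugate. For such an $\alpha$ we always write
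\[
g:=\gcd\supp m_\alpha,\qquad \eta:=\alpha^g,\qquad K:=\qq(\eta).
\]
Ferguson~\cite{rF97} proved that an irreducible rational polynomial with exactly $n$ roots on a circle centered at $0$, one of them real, is a polynomial in $x^n$. Hence, if $\beta$ is a positive conjugate of $\alpha$, the conjugates of modulus $\beta$ are exactly the numbers $\zeta\beta$ with $\zeta^g=1$.

Let $D_\alpha$ be the set of conjugates $\rho$ of $\alpha$ with $|\rho|\le\alpha$. Consider the real algebra
\[
V_\alpha:=\big\{z\colon D_\alpha\to\cc\ :\ z(\bar\rho)=\overline{z(\rho)}\text{ for all }\rho\big\}
\]
with the maximum norm. We identify $L$ with a subring of $V_\alpha$ by sending $f(\alpha)$, for $f\in\qq[x]$, to the function $\rho\mapsto f(\rho)$. With $n=|D_\alpha|$, the elements $1,\alpha,\dots,\alpha^{n-1}$ form an $\rr$-basis of $V_\alpha$. The \emph{coefficients} of $z\in V_\alpha$ are its coordinates in this basis, and $C_\alpha$ is the cone of elements with nonnegative coefficients.

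We say that $\alpha$ is of \emph{Perron type} if it is normalized, $\alpha<1$, and $\alpha^{-1}$ is weak Perron. In this case $D_\alpha=\{\zeta\alpha:\zeta^g=1\}$, and $\eta^{-1}$ is a Perron number with no other positive conjugate. We then let $\Sigma$ consist of the archimedean places of $K$ and the primes dividing $\eta^{-1}$, and we let $v_0\in\Sigma$ be the place given by $K\subseteq\rr$.

The next theorem collects what we need from~\cite{DGLP26}. Part (1) is Lemma~6.6 there, part (2) is established in the proof of Theorem~6.8, and parts (3) and (4) are established in the proof of Theorem~6.9, using \cite[Theorem~5.6]{CGLY26}.

\begin{theorem}\label{thm:known}
For a normalized $\alpha\in(0,1)$, the following statements hold.
\begin{enumerate}
\item There exist $h\in S_\alpha^*$ and $\varepsilon\in(0,1)$ such that $hz\in S_\alpha$ for all $z\in R$ with $\|z-1\|<\varepsilon$.
\item $S_\alpha$ is a BFS if and only if it satisfies the ACCP, if and only if $1$ is not in the closure of $T_\alpha:=(R^\times\cap S_\alpha)\setminus S_\alpha^\times$ in $V_\alpha$.
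\item If $\alpha$ is not of Perron type, then $S_\alpha^\times=\{1\}$.
\item If $\alpha$ is of Perron type, then $S_\alpha=R\cap C_\alpha$ and
\[
S_\alpha^\times=\{c\alpha^i: c\in\zz[\eta]^\times,\ c>0,\ 0\le i<g\}.
\]
The primes inverted in $\oo$ are those above the primes in $\Sigma$, so the rank of $R^\times$ is one less than the number of places of $L$ above $\Sigma$. Moreover, $S_\alpha$ is an FFS if and only if $x^g-\eta$ is irreducible over $K_v$ for all $v\in\Sigma\setminus\{v_0\}$.
\end{enumerate}
\end{theorem}

Let $G_\alpha$ be the closure of $R^\times$ in $V_\alpha^\times$. Its Lie algebra is the subspace
\[
\lie_\alpha:=\{z\in V_\alpha:\exp(tz)\in G_\alpha\text{ for all }t\in\rr\}.
\]
By the closed subgroup theorem, $\log u\in\lie_\alpha$ for all $u\in G_\alpha$ close to $1$. Since $\exp\lie_\alpha$ is connected, it lies in the closure of every finite-index subgroup of $R^\times$.

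If $d\mid g$, then $\alpha^d$ is normalized, and it is of Perron type exactly when $\alpha$ is. Composition with $\rho\mapsto\rho^d$ embeds $V_{\alpha^d}$ in $V_\alpha$, and
\begin{equation}\label{eq:sum}
V_\alpha=\bigoplus_{i=0}^{d-1}\alpha^iV_{\alpha^d},\qquad
R=\bigoplus_{i=0}^{d-1}\alpha^i\zz[\alpha^d],\qquad
S_\alpha=\bigoplus_{i=0}^{d-1}\alpha^iS_{\alpha^d}.
\end{equation}

\begin{lemma}\label{lem:norm}
If $d\mid g$, then $\lie_{\alpha^d}\subseteq\lie_\alpha$, and the projection $\mathrm{pr}\colon V_\alpha\to V_{\alpha^d}$ given by \eqref{eq:sum} maps $\lie_\alpha$ into $\lie_{\alpha^d}$.
\end{lemma}

\begin{proof}
The inclusion is clear. The norm $V_\alpha^\times\to V_{\alpha^d}^\times$ is continuous, maps $R^\times$ into $\zz[\alpha^d]^\times$, and sends $\exp z$ to $\exp(d\,\mathrm{pr}(z))$. This gives the second assertion.
\end{proof}

\subsection{Results from Number Theory}

We use the following three theorems.

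\begin{theorem}[Hecke~\cite{eH20}; see {\cite[Chapter~XV, \S5]{sL94}}]\label{thm:hecke}
Let $L$ be a number field and $m\in\nn$. For every nonempty open cone in $\rr\otimes_\qq L$, infinitely many prime ideals of $\oo_L$ have a generator that lies in the cone and is congruent to $1$ modulo $m\oo_L$.
\end{theorem}

\begin{theorem}[Evertse~\cite{jE84}; van der Poorten and Schlickewei~\cite{PS91}]\label{thm:uniteq}
In a finitely generated subgroup of $\aaa^\times$, the equation $1+x_1+\dots+x_n=0$ has only finitely many solutions with no vanishing proper subsum.
\end{theorem}

Let $\mathcal L:=\{z\in\cc:e^z\in\aaa\}$, which is a vector space over $\qq$.

\begin{theorem}[see {\cite[Chapter~11]{mW00}}]\label{thm:lst}
If $W$ is a complex subspace of $\cc^m$ with $W\cap\qq^m=0$, then $\dim_\qq(W\cap\mathcal L^m)\le m(m-1)$.
\end{theorem}

The only consequence of Schanuel's conjecture that we use, and only where explicitly stated, is that $\qq$-linearly independent elements of $\mathcal L$ are algebraically independent. It implies the \emph{four exponentials conjecture}: a $2\times2$ matrix over $\mathcal L$ with $\qq$-independent rows and $\qq$-independent columns is invertible.

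\section{Atomicity}\label{sec:atom}

We begin by characterizing atomicity for generators of Perron type. The idea of splitting elements by means of ring units close to $1$ comes from \cite[Proposition~5.1]{DGLP26}. Here it confines the atoms to the boundary of $C_\alpha$, where they satisfy a unit equation.

\begin{theorem}\label{thm:atomic}
If $\alpha$ is of Perron type, then the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $S_\alpha$ is a BFS.
\item[(b)] $S_\alpha$ is atomic.
\item[(c)] $S_\alpha$ is Furstenberg.
\item[(d)] Every function in $\lie_\alpha\cap C_\alpha$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) hold in every monoid.

\smallskip
(d) $\Rightarrow$ (a): Suppose that $S_\alpha$ is not a BFS, and take $t_n\in T_\alpha$ with $t_n\to1$. Write $t_n=c_n(1+w_n)$, where $c_n>0$ is a scalar and $w_n\in C_\alpha$ has constant coefficient $0$. Then $w_n\to0$, and $w_n\ne0$ because $t_n\notin S_\alpha^\times$. For large $n$ we have $\log t_n\in\lie_\alpha$. By Lemma~\ref{lem:norm} with $d=g$, deleting the constant coefficient of $\log t_n$ leaves an element of $\lie_\alpha$, and this element is $w_n+O(\|w_n\|^2)$. Hence any limit point of $w_n/\|w_n\|$ is a nonconstant function in $\lie_\alpha\cap C_\alpha$.

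\smallskip
(c) $\Rightarrow$ (d): For $y\in S_\alpha^*$ with coefficients $c_0,\dots,c_{g-1}$, define a probability measure on $\zz/g\zz$ by $\mu_y(i):=c_i\alpha^i/y(\alpha)$. Then $\mu_{yy'}=\mu_y*\mu_{y'}$, and
\begin{equation}\label{eq:fourier}
\frac{y(\zeta\alpha)}{y(\alpha)}=\sum_i\mu_y(i)\zeta^i\qquad(\zeta^g=1).
\end{equation}

We argue by induction on $g$, the case $g=1$ being trivial. Let $d>1$ divide $g$. If $y$ divides a nonzero element of $S_{\alpha^d}$ in $S_\alpha$, then $\mu_y$ is supported on a coset of $d\zz/g\zz$. As $\alpha$ is a unit, $y$ has an associate in $S_{\alpha^d}$. Since also $S_\alpha^\times\cap S_{\alpha^d}=S_{\alpha^d}^\times$, condition (c) passes to $\alpha^d$. By induction, $\alpha^d$ satisfies (d), and therefore (a).

Assume that $z\in\lie_\alpha\cap C_\alpha$ is nonconstant. By Lemma~\ref{lem:norm} and the previous paragraph, $z$ belongs to no $V_{\alpha^d}$ with $d>1$. Thus the indices of its nonzero coefficients generate $\zz/g\zz$, and so all coefficients of $\exp(tz)$ are positive for $t>0$. It follows that there are $t_n\in R^\times$ in the interior of $C_\alpha$ with $t_n\to1$. Elements of $R$ in this interior are nonunits of $S_\alpha$. If $y$ is one of them, then so is $yt_n^{-1}$ for large $n$, whence $y$ is not an atom. So every atom has a zero coefficient.

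Choose an atom $a_n$ dividing $t_n$, and note that $a_n\in R^\times$. We have $\max\mu_{a_n}\ge\max\mu_{t_n}\to1$. After multiplying $a_n$ by a power of $\alpha$, we may assume that $\mu_{a_n}(0)\to1$. By \eqref{eq:fourier}, each ratio $r_{n,\zeta}:=a_n(\zeta\alpha)/a_n(\alpha)$ tends to $1$. Passing to a subsequence, we find a fixed $j$ with $\mu_{a_n}(j)=0$ for all $n$, that is,
\[
\sum_{\zeta^g=1}\zeta^{-j}r_{n,\zeta}=0.
\]
All terms lie in one finitely generated subgroup of $\aaa^\times$, and the term with $\zeta=1$ equals $1$. Partition the sum into minimal vanishing subsums. Along a further subsequence, the subsum containing this term has a fixed index set, which contains some $\zeta\ne1$. By Theorem~\ref{thm:uniteq}, the corresponding $r_{n,\zeta}$ take finitely many values. Hence $r_{n,\zeta}=1$ for large $n$.

Let $d>1$ be the order of $\zeta$. Equation \eqref{eq:fourier} now forces $\mu_{a_n}$ to be supported on $d\zz/g\zz$. Thus $a_n$ is a nonunit of $S_{\alpha^d}$ and, by \eqref{eq:sum}, a unit of $\zz[\alpha^d]$. Put $y:=1+\alpha^d+\dots+\alpha^{g-d}$. The functions $a_n$ tend to $1$ up to positive scalars, so for each $m\in\nn$ we have $ya_n^{-m}\in C_{\alpha^d}$ when $n$ is large. Therefore $y$ is divisible in $S_{\alpha^d}$ by arbitrarily long products of nonunits. This contradicts (a) for $\alpha^d$.
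\end{proof}

We next compare condition (d) with the finite factorization property.

\begin{theorem}\label{thm:transc}
Let $\alpha$ be of Perron type, and suppose that $S_\alpha$ is not an FFS. Then $S_\alpha$ is not atomic under any one of the following hypotheses:
\begin{enumerate}
\item $g=2$;
\item $g$ has an odd prime divisor $\ell$ with $[K:\qq]\ge2\ell-2$;
\item Schanuel's conjecture holds.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:norm}, it suffices to show that condition (d) of Theorem~\ref{thm:atomic} fails for some $\alpha^d$ with $d\mid g$. Under (2) we may thus assume that $g=\ell$. Under (3), the polynomial $x^g-\eta$ is reducible over $K_v$ for some $v\in\Sigma\setminus\{v_0\}$. By Capelli's theorem on binomials, we may assume, keeping this reducibility, that either $g$ is prime, or $g=4$ and $x^2-\eta$ is irreducible over $K_v$. In each case we prove that $\alpha\in\lie_\alpha$.

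Let $K':=K$ if $g$ is prime and $K':=\qq(\alpha^2)$ if $g=4$. Let $\Gamma$ be the free abelian group of positive $u\in R^\times$ with $N_{L/K'}(u)=1$. By Theorem~\ref{thm:known}(4), its rank $r$ is the number of places of $L$ above $\Sigma$ minus the corresponding number for $K'$.

\smallskip
\textsc{Case 1:} $g=2$. The places $v_0$ and $v$ give $r\ge2$. Hence $\Gamma$ is a noncyclic subgroup of $\exp(\rr\alpha)\cong\rr$, and so it is dense there.

\smallskip
\textsc{Case 2:} $g=4$. Again $r\ge2$, and $\Gamma$ lies in $\exp(\rr\alpha+\rr\alpha^3)$. Evaluation at $\alpha$ and $i\alpha$ identifies this group with the product of $\rr_{>0}$ and the unit circle. If $\Gamma$ is not dense, it is killed by a nontrivial character. Thus there is a nonzero $(t,m)\in\rr\times\zz$ with $u(\alpha)^{it}=u(i\alpha)^m$ for all $u\in\Gamma$. As $\Gamma$ is not torsion, $t\neq0$. Let $\lambda_1,\lambda_2$ be the real logarithms of two independent elements of $\Gamma$. Then $\lambda_1,\lambda_2,it\lambda_1,it\lambda_2$ are $\qq$-independent elements of $\mathcal L$ that are algebraically dependent, contrary to (3).

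\smallskip
\textsc{Case 3:} $g=\ell$ is an odd prime. Let $\zeta:=e^{2\pi i/\ell}$, and let $\tau$ be the automorphism of $L(\zeta)$ over $K(\zeta)$ with $\tau\alpha=\zeta\alpha$. View $H:=\Gal(L(\zeta)/L)$ as a subgroup of $(\zz/\ell\zz)^\times$. It contains $-1$, which acts as complex conjugation.

Let $E$ be the $\qq[\tau]$-submodule of $\qq\otimes_\zz L(\zeta)^\times$ generated by $\Gamma$. Since $1+\tau+\dots+\tau^{\ell-1}$ kills $E$, it is a $\qq(\zeta)$-vector space with $\zeta$ acting as $\tau$, and $H$ acts on it semilinearly. The space $E^H$ is spanned by the products $\prod_{h\in H}\tau^{hk}u$ with $u\in\Gamma$. These are units of $\oo$ of norm $1$ over $K$, so $E^H=\qq\otimes\Gamma$. Galois descent gives
\begin{equation}\label{eq:dim}
\dim_{\qq(\zeta)}E=\frac{|H|\,r}{\ell-1}.
\end{equation}
Lift the logarithm $E\to\mathcal L/2\pi i\qq$, which is injective, to a $\qq$-linear map $\Log\colon E\to\mathcal L$. By averaging, we may assume that $\Log$ commutes with complex conjugation.

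The group $\Gamma$ lies in $\exp(\rr\alpha+\dots+\rr\alpha^{\ell-1})$. Evaluation at $\zeta^k\alpha$ for $1\le k\le(\ell-1)/2$ identifies the latter with $(\cc^\times)^{(\ell-1)/2}$. Suppose that $\Gamma$ is not dense. Then there are $t_k\in\rr$ and $m_k\in\zz$, not all zero, such that
\[
\sum_{k=1}^{(\ell-1)/2}\big(t_k\log|\tau^ku|+m_k\arg\tau^ku\big)\in2\pi\zz\qquad(u\in\Gamma).
\]
With $c_{\pm k}:=(it_k\pm m_k)/2$ and indices taken modulo $\ell$, this yields
\begin{equation}\label{eq:rel}
\sum_{k=1}^{\ell-1}c_k\Log(\tau^ku)\in2\pi i\qq\qquad(u\in E^H).
\end{equation}

Assume (2). Each real place of $K$ contributes $(\ell-1)/2$ to $r$, and each complex place contributes $\ell-1$. Hence $r\ge(\ell-1)^2$. Put $\Lambda(u):=(\Log\tau^ku)_{k=1}^{\ell-1}$. By \eqref{eq:rel}, $\Lambda$ maps a subspace of $E^H$ of dimension at least $r-1$ into a complex hyperplane $W$. Choose a surjection $\psi\colon\cc^{\ell-1}\to\cc^m$, defined over $\qq$, whose kernel is spanned by $W\cap\qq^{\ell-1}$. Then $1\le m\le\ell-1$ and $\psi(W)\cap\qq^m=0$. Each coordinate of $\psi\Lambda$ has the form $u\mapsto\Log(\theta u)$ with $\theta\in\qq(\zeta)^\times$, so $\psi\Lambda$ is injective. Theorem~\ref{thm:lst} gives $r-1\le(\ell-1)(\ell-2)$, a contradiction.

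Assume (3). The places $v_0$ and $v$ give $r>(\ell-1)/2$. Put $s:=|H|/2$. By \eqref{eq:dim}, there are $u_0,\dots,u_s\in\Gamma$ independent over $\qq(\zeta)$. Extend $\Log$ linearly to $\cc\otimes_\qq E$, and for $j\in(\zz/\ell\zz)^\times$ set
\[
e_j:=\frac1\ell\sum_{k=0}^{\ell-1}\zeta^{-jk}\tau^k\in\aaa[\tau],\qquad
\lambda_{n,j}:=\Log(e_ju_n),\qquad \hat c_j:=\sum_{k=1}^{\ell-1}c_k\zeta^{jk}.
\]
The numbers $2\pi i$ and $\Log(\tau^ku_n)$, for $1\le k<\ell$ and $0\le n\le s$, are $\qq$-independent. By (3) and an invertible linear change over $\aaa$, the numbers $2\pi i$ and $\lambda_{n,j}$ are algebraically independent.

The differences $\hat c_j-\hat c_{-j}$ are algebraic, and the $\hat c_j$ do not all vanish. Choose a coset $J$ of $H$ on which they do not all vanish, and let $J^+$ be a set of $s$ representatives of $J$ modulo $\pm1$. The element $\sum_{j\in J}e_j$ is $H$-invariant, so it maps $u_n$ into $\aaa\otimes E^H$. Hence \eqref{eq:rel} gives $\sum_{j\in J}\hat c_j\lambda_{n,j}=2\pi ib_n$ with $b_n\in\aaa$. Equivalently,
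\[
\sum_{j\in J^+}\hat c_j(\lambda_{n,j}+\lambda_{n,-j})=y_n,\qquad
y_n:=2\pi ib_n+\sum_{j\in J^+}(\hat c_j-\hat c_{-j})\lambda_{n,-j}.
\]
The entries of the $(s+1)\times s$ matrix $A:=(\lambda_{n,j}+\lambda_{n,-j})$ are algebraically independent over $\aaa(y_0,\dots,y_s)$. Thus $\det(A\mid y)=0$ forces $y=0$. Since $A$ has rank $s$, we get $\hat c_j=0$ for $j\in J^+$, and $y=0$ also gives $\hat c_j=\hat c_{-j}$. This contradicts the choice of $J$.
\end{proof}

\begin{example}
Let $\alpha:=1/(7\sqrt2)$, so that $g=2$ and $\eta=1/98$. Since $2$ is a square in $\qq_7$, the semidomain $S_\alpha$ is not an FFS. By Theorem~\ref{thm:transc}(1), it is not atomic. \hfill$\blacksquare$
\end{example}

\section{The Bounded Factorization Property}\label{sec:bf}

We turn to normalized generators $\alpha<1$ that are not of Perron type. Now $S_\alpha$ need not be cut out of $R$ by a cone, and the following lemma serves as a substitute.

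\begin{lemma}\label{lem:open}
Let $\alpha\in(0,1)$ be normalized. There exist a nonzero $h\in R$, a bounded open set $W\subseteq V_\alpha$, and $p\in W$ such that $hR\cap W\subseteq S_\alpha^*$, $p(\alpha)>0$, and $p$ vanishes on $D':=D_\alpha\setminus\rr_{>0}$.
\end{lemma}

\begin{proof}
Take $h$ and $\varepsilon$ from Theorem~\ref{thm:known}(1). We first find $s\in S_\alpha$ with $|1+s(\rho)|<\varepsilon$ for all $\rho\in D'$. If $D'$ is empty, take $s=0$. Otherwise, $Q:=\prod_{\rho\in D'}(x-\rho)$ is a monic real polynomial that is positive on $\rr_{\ge0}$. By P\'olya's theorem~\cite{gP28}, some $P=(1+x)^mQ$ has positive coefficients in all degrees up to $M:=\deg P$.

Given $N\in\nn$, take the real polynomial of degree less than $\deg Q$ with value $-\rho^{-N}$ at each $\rho\in D'$. Add a multiple of $P$ to make its coefficients nonnegative, and round them down to get $f\in\nn_0[x]$. Then $s:=\alpha^Nf(\alpha)$ satisfies $|1+s(\rho)|\le(M+1)\alpha^N$ on $D'$, which is less than $\varepsilon$ for large $N$.

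Set $W:=\{hz:z\in V_\alpha,\ \|z-1-s\|<\varepsilon\}$. Let $p$ vanish on $D'$ and agree with $h(1+s)$ elsewhere, so that $p\in W$. If $z\in R$ and $hz\in W$, then $z\neq0$ and $hz=hs+h(z-s)\in S_\alpha$.
\end{proof}

\begin{theorem}\label{thm:bf}
Let $\alpha\in(0,1)$ be normalized and not of Perron type. If $m_\alpha$ is simple or has only one positive root, then the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $S_\alpha$ is not a BFS.
\item[(b)] For each positive conjugate $\beta$ of $\alpha$, there exist $z_\beta\in\lie_\alpha$ and a nonzero $c_\beta\in\rr_{\ge0}[x]$ of degree less than $g$ such that
\[
z_\beta(\rho)=0\ \text{ if }|\rho|<\beta,\qquad z_\beta(\rho)=c_\beta(\rho)\ \text{ if }|\rho|=\beta.
\]
\end{enumerate}
The implication \textup{(a)} $\Rightarrow$ \textup{(b)} holds without the hypothesis on $m_\alpha$.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b): Take $t_n\in T_\alpha$ with $t_n\to1$, and write $t_n=F_n(\alpha)$ with $F_n\in\nn_0[x]$. We claim that $F_n(0)\ne0$ for large $n$. If $\alpha^{-1}$ is not an algebraic integer, then $|\alpha|_v<1$ for some nonarchimedean absolute value. Elements of $R^\times$ then have absolute value $1$, and the claim follows. Otherwise $\alpha$ has a conjugate $\rho$ with $|\rho|<\alpha$. In that case $F_n(0)=0$ would give $|t_n(\rho)|\le(|\rho|/\alpha)\,t_n(\alpha)$, which fails for large $n$.

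Since $t_n(\alpha)\to1$, we conclude that $F_n=1+f_n$ for large $n$, where $0\ne f_n\in\nn_0[x]$ and $f_n(\alpha)\to0$. In particular, $N_n:=\min\supp f_n\to\infty$. Fix a positive conjugate $\beta$. The function $\log t_n$, divided by the scalar $f_n(\beta)$, lies in $\lie_\alpha$ for large $n$. Its value at a conjugate $\rho$ with $|\rho|\le\beta$ is $f_n(\rho)/f_n(\beta)+o(1)$.

If $|\rho|<\beta$, this quotient has modulus at most $(|\rho|/\beta)^{N_n}\to0$. If $|\rho|=\beta$, it equals $c_n(\rho)$, where $c_n$ is the remainder of $f_n/f_n(\beta)$ modulo $x^g-\beta^g$. The polynomials $c_n$ have nonnegative coefficients and satisfy $c_n(\beta)=1$, so a subsequence converges to a nonzero $c_\beta$. The restrictions of elements of $\lie_\alpha$ to $\{\rho:|\rho|\le\beta\}$ form a linear subspace, which is closed. This gives $z_\beta$.

\smallskip
(b) $\Rightarrow$ (a): As $S_\alpha^\times$ is trivial, it suffices to find elements of $R^\times\cap(1+S_\alpha^*)$ arbitrarily close to $1$. For each nonzero $b\in R$, the units congruent to $1$ modulo $bR$ have finite index in $R^\times$. Therefore
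\begin{equation}\label{eq:approx}
\exp\lie_\alpha\ \text{ is contained in the closure of }\ R^\times\cap(1+bR).
\end{equation}

\textsc{Case 1:} $g=1$. Take $h,W,p$ from Lemma~\ref{lem:open}, and scale each $z_\beta$ so that $z_\beta(\beta)=1$. Form the real linear combinations $y_N:=\sum_\beta p(\beta)\beta^Nz_\beta\in\lie_\alpha$. For $\rho\in D_\alpha$,
\[
(\alpha^{-N}y_N)(\rho)=\sum_\beta p(\beta)(\beta/\rho)^Nz_\beta(\rho).
\]
A nonzero term has $\beta<|\rho|$ or $\beta=\rho$, because $\beta$ is the only conjugate of its modulus. Hence $\alpha^{-N}y_N\to p$. As $y_N\to0$, also $\alpha^{-N}(\exp y_N-1)\to p$. So $\exp y_N$ lies in the open set $1+\alpha^NW$ for large $N$. By \eqref{eq:approx} with $b=h\alpha^N$, there is a unit $1+\alpha^Nw_N$ of $R$ with $w_N\in hR\cap W\subseteq S_\alpha^*$. These units tend to $1$ because $W$ is bounded.

\smallskip
\textsc{Case 2:} $\alpha$ is the only positive root of $m_\alpha$. Let $d:=\gcd(\{g\}\cup\supp c_\alpha)$. Then $z_\alpha\in V_{\alpha^d}$, and so $z_\alpha\in\lie_{\alpha^d}$ by Lemma~\ref{lem:norm}. Since $T_{\alpha^d}\subseteq T_\alpha$, we may replace $\alpha$ by $\alpha^d$ and assume that $d=1$.

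Let $e\in V_\eta\subseteq V_\alpha$ be the indicator function of the conjugates of modulus $\alpha$, and fix $t>0$. Since $\supp c_\alpha$ generates $\zz/g\zz$, the exponential series gives
\[
\exp(tz_\alpha)=1+\sum_{i=0}^{g-1}a_i\alpha^ie
\]
with positive scalars $a_i$. Apply Lemma~\ref{lem:open} to $\eta$. The resulting $p$ is a positive multiple of $e$, so $W$ contains $se$ for all $s$ in an open interval of positive reals. For a large $N$ we can thus choose $n_i\in\nn$ with $a_ie\in n_i\eta^NW$ for all $i$. Apply \eqref{eq:approx} with $b=h\eta^Nn_0\cdots n_{g-1}$. By \eqref{eq:sum}, arbitrarily close to $\exp(tz_\alpha)$ there are units of $R$ of the form
\[
1+\sum_{i=0}^{g-1}n_i\eta^Nw_i\alpha^i,\qquad w_i\in h\zz[\eta]\cap W\subseteq S_\eta^*.
\]
Letting $t\to0$ completes the proof.
\end{proof}

For a rational generator, $V_\alpha=\rr$ and condition (b) says that the denominator has at least two prime divisors, in agreement with~\cite{DGZ26,GKKW26}. The next two examples show how different the quadratic case is.

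\begin{example}
Let $\alpha:=(1+\sqrt2)/15$. Its conjugate $\alpha'$ is negative and has smaller modulus, so $\alpha$ is normalized and not of Perron type. The primes $3$ and $5$ are inert in $\qq(\sqrt2)$, whence $R^\times\subseteq\langle-1,1+\sqrt2,3,5\rangle$. The ratios $|u(\alpha)/u(\alpha')|$ for $u\in R^\times$ therefore lie in a discrete subgroup of $\rr_{>0}$, and $\lie_\alpha$ consists of constant functions. By Theorem~\ref{thm:bf}, $S_\alpha$ is a BFS. Since $\alpha$ has two denominator primes, \cite[Theorem~6.9(1)]{DGLP26} shows that $S_\alpha$ is not an FFS. \hfill$\blacksquare$
\end{example}

\begin{example}
Let $\alpha:=(3-\sqrt2)^{-1}(5-2\sqrt2)^{-1}=(19+11\sqrt2)/119$, and denote conjugation by a prime. Here $0<\alpha'<\alpha<1$, so condition (b) of Theorem~\ref{thm:bf} means that $\lie_\alpha=V_\alpha$. The group $R^\times$ has finite index in
\[
U:=\langle-1,\ 1+\sqrt2,\ 3-\sqrt2,\ 5-2\sqrt2\rangle.
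\]
Thus $S_\alpha$ is a BFS if and only if the rank-three group $\{(\log|u|,\log|u'|):u\in U\}$ is not dense in $\rr^2$. By Kronecker's theorem, this means that a rank-two subgroup lies on a line. Equivalently,
\[
\log|u_1|\,\log|u_2'|=\log|u_1'|\,\log|u_2|
\]
for some multiplicatively independent $u_1,u_2\in U$. Such a line cannot be rational: comparing valuations above $7$ and $17$ shows that a nontrivial relation $|u|^a=|u'|^b$ with $a,b\in\zz$ forces $u\in\langle-1,1+\sqrt2\rangle$. Hence $S_\alpha$ is a BFS exactly when a pair $u_1,u_2\in U$ violates the four exponentials conjecture in this way. The link between that conjecture and density problems of this kind is classical; see~\cite{dR92,mW00}. \hfill$\blacksquare$
\end{example}

\section{Sets of Lengths}\label{sec:lengths}

Fix integers $\ell_1,\dots,\ell_k\ge2$, and put $\Omega:=\prod_{i=1}^k\{1,\dots,\ell_i\}$. We index prime elements of a larger ring by $\Omega$, in such a way that factorizations correspond to the $k$ ways of slicing $\Omega$. Arrays have been used for this purpose before; compare~\cite{fK99,FFW23}. Our task is to make nonnegativity of coefficients allow these slicings and no other groupings.

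\subsection{Slabs and Cylinders}

A \emph{slab} in direction $i$ is a set $\{\omega\in\Omega:\omega_i=j\}$. A \emph{cylinder} is a possibly empty union of slabs in one direction. We call $\omega$ a \emph{mixture} of $\omega'$ and $\omega''$ if $\omega_i\in\{\omega'_i,\omega''_i\}$ for all $i$.

\begin{lemma}\label{lem:cyl}
For $B\subseteq\Omega$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $B$ is a cylinder.
\item[(b)] Both $B$ and $\Omega\setminus B$ are closed under mixtures.
\item[(c)] The indicator function of $B$ is a real linear combination of indicator functions of slabs.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (a) implies (b) and (c). A set closed under mixtures is the product of its projections. If (b) holds and both sets are nonempty, their disjointness therefore forces their $i$th projections to be disjoint for some $i$. This gives (a).

If (c) holds, write the indicator function as $\sum_if_i(\omega_i)$. Varying one coordinate shows that each $\max f_i-\min f_i$ is an integer. These integers have sum at most $1$, so at most one $f_i$ is nonconstant. This again gives (a).
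\end{proof}

For a family $(p_\omega)_{\omega\in\Omega}$ in a multiplicative group, we write $p_B:=\prod_{\omega\in B}p_\omega$.

\begin{lemma}\label{lem:grid}
Let $M$ be a submonoid of an abelian group, and let $(p_\omega)_{\omega\in\Omega}$ be elements of that group that are independent modulo $M^\times$. Suppose that $p_B\in M$ for each slab $B$, and that each divisor of $p_\Omega$ in $M$ is an associate of $p_B$ for some cylinder $B$. Then $p_\Omega$ has exactly $k$ factorizations, and their lengths are $\ell_1,\dots,\ell_k$.
\end{lemma}

\begin{proof}
Let $B$ be a cylinder. By independence, decompositions of $p_B$ into nonunits correspond, up to associates, to partitions of $B$ into nonempty cylinders. No slab contains another slab, so the atoms dividing $p_\Omega$ are the associates of the $p_B$ with $B$ a slab. Slabs in different directions intersect. Hence the only partitions of $\Omega$ into slabs are the $k$ partitions given by the directions.
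\end{proof}

\subsection{Binary Polynomials}

The next construction builds on the identity $(1+x)(1-x+x^2)=1+x^3$, which underlies the example of Hashimoto and Nakayama~\cite{HN50}. Keeping all coefficients in $\{0,1\}$ is what will allow us to evaluate at algebraic numbers.

\begin{theorem}\label{thm:binary}
For every $N\in\nn$, there is a binary polynomial $f\in\nn_0[x^N]$ that has exactly $k$ factorizations in $\nn_0[x]$, with lengths $\ell_1,\dots,\ell_k$.
\end{theorem}

\begin{proof}
We first work in several variables. A \emph{clause} is a triple $c=(\omega,\omega',\omega'')$ of distinct points of $\Omega$ such that $\omega$ is a mixture of $\omega'$ and $\omega''$. For each clause $c$, take five new variables $X_0,X_1,Y_0,Y_1,Z$, whose dependence on $c$ we suppress. For $\epsilon\in\{0,1\}$, set
\begin{gather*}
F_{c,\omega,\epsilon}:=-1+\epsilon Z+\sum_{j=0}^1\big(X_j+X_j^{-1}+Y_j+Y_j^{-1}\big),\\
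F_{c,\omega',\epsilon}:=1+X_\epsilon,\qquad F_{c,\omega'',\epsilon}:=1+Y_\epsilon,
\end{gather*}
and set $F_{c,\nu,\epsilon}:=1$ for every other $\nu\in\Omega$.

Choose a value of $\epsilon$ independently for each of the three points, and call the resulting factors $Q$, $1+X$, and $1+Y$. Then $Q=-1+X+X^{-1}+Y+Y^{-1}+Q'$, where $Q'$ is a sum of distinct nonconstant monomials not involving $X$ or $Y$. We compute
\begin{align*}
Q(1+X)&=X^{-1}+X^2+(1+X)(Y+Y^{-1}+Q'),\\
Q(1+X)(1+Y)&=(X^{-1}+X^2)(1+Y)+(1+X)(Y^{-1}+1+Y+Y^2)\\
&\qquad+Q'(1+X)(1+Y).
\end{align*}
Thus the product of all three factors is binary. By symmetry in $X$ and $Y$, every subproduct has nonnegative coefficients, except for $Q$ alone, which has coefficients of both signs.

For each $\nu\in\Omega$, take one more variable $W_\nu$, and define
\[
P_\nu:=\prod_cF_{c,\nu,0}+W_\nu\prod_cF_{c,\nu,1}.
\]
We work in the factorial ring of Laurent polynomials over $\zz$ in all these variables. The two products defining $P_\nu$ are coprime. Indeed, all factors have content $1$, and a factor of the first product shares variables with a factor of the second only when the two differ by the unit $Z$. Being linear in $W_\nu$, the element $P_\nu$ is therefore prime. These primes are pairwise nonassociate.

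For $B\subseteq\Omega$, the coefficients of $P_B$ as a polynomial in the $W_\nu$ are
\[
\prod_c\ \prod_{\nu\in B}F_{c,\nu,\epsilon_\nu},\qquad(\epsilon_\nu)\in\{0,1\}^B.
\]
Different clauses use disjoint variables. Hence $P_\Omega$ is binary. Moreover, $P_B$ has nonnegative coefficients unless some clause has $\omega\in B$ and $\omega',\omega''\notin B$, and in that case it has coefficients of both signs. So $P_B$ has nonnegative coefficients exactly when $\Omega\setminus B$ is closed under mixtures.

Let $M$ be the monoid of nonzero Laurent polynomials over $\nn_0$ in our variables. Its units are the monomials with coefficient $1$. A divisor of $P_\Omega$ in $M$ is an associate of some $P_B$ with $P_B,P_{\Omega\setminus B}\in M$. By Lemmas~\ref{lem:cyl} and~\ref{lem:grid}, $P_\Omega$ has exactly $k$ factorizations in $M$, with the required lengths.

\smallskip
It remains to pass to one variable. Let $A\subseteq\zz^n$ be the support of $P_\Omega$. Choose a homomorphism $\phi\colon\zz^n\to N\zz$ that is injective on $A+A$, and also denote by $\phi$ the induced map of Laurent polynomial rings. After multiplying $P_\Omega$ by a monomial, we may assume that $0\in A$ and $\phi\ge0$ on $A$. Then $f:=\phi(P_\Omega)\in\nn_0[x^N]$ is binary and $f(0)=1$.

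The support of any divisor of $P_\Omega$ in $M$ has a translate inside $A$, so $\phi$ attains its minimum on that support at a single point. Call the divisor \emph{pointed} if this point is $0$. Each divisor has exactly one pointed associate, and the cofactor of a pointed divisor is pointed. Consequently, pointed divisors are supported in $A$, and $\phi$ is injective on them.

Suppose that $P$ is a pointed divisor and $\phi(P)=f_1f_2$ in $\nn_0[x]$. Then $f_1(0)=f_2(0)=1$, so the supports of $f_1$ and $f_2$ lie in $\phi(A)$. Lift them to $P_1,P_2\in M$ supported in $A$. Both $P_1P_2$ and $P$ are supported in $A+A$ and have the same image, whence $P=P_1P_2$. Thus $\phi$ gives a length-preserving bijection between the factorizations of $P_\Omega$ and those of $f$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\alpha\ne1$ be a positive algebraic number such that $\max\{\alpha,\alpha^{-1}\}$ is not weak Perron. For all large $N$, if $f\in\nn_0[x^N]$ is binary and $F\in\nn_0[x]$ satisfies $F(\alpha)=f(\alpha)$, then $F=f$.
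\end{lemma}

\begin{proof}
We prove the statement for Laurent polynomials. It is then invariant under $x\mapsto x^{-1}$, so we may assume that $\alpha<1$. Put $\delta:=\alpha^N/(1-\alpha^N)$, and take $N$ large enough that $1+\delta<\alpha^{-1}$.

Suppose that $F\ne f$. After cancelling common terms, $F$ and $f$ are nonzero and have disjoint supports. After multiplying by a power of $x^N$, the lowest term of $f$ is $1$. Then $F(\alpha)=f(\alpha)\le1+\delta<\alpha^{-1}$, and so $F\in x\nn_0[x]$.

If $\alpha^{-1}$ is not an algebraic integer, choose a nonarchimedean absolute value with $|\alpha|_v<1$. Then $|F(\alpha)|_v<1=|f(\alpha)|_v$, which is impossible. Otherwise $\alpha$ has a conjugate $\rho$ with $|\rho|<\alpha$, and
\[
1-\delta\le|f(\rho)|=|F(\rho)|\le\frac{|\rho|}{\alpha}F(\alpha)\le\frac{|\rho|}{\alpha}(1+\delta).
\]
This fails for large $N$.
\end{proof}

We now transfer factorizations along a unique representation, as is done for rational generators in \cite[Proposition~3.2]{GKKW26}.

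\begin{prop}\label{prop:nonperron}
If $\alpha$ is transcendental or satisfies the hypothesis of Lemma~\ref{lem:rigid}, then $S_\alpha$ has a full system of multisets of lengths.
\end{prop}

\begin{proof}
Take $f$ from Theorem~\ref{thm:binary} with $N$ large, so that $f$ is the only element of $\nn_0[x]$ with value $f(\alpha)$. If $f(\alpha)=y_1\cdots y_r$ in $S_\alpha$, then any polynomials in $\nn_0[x]$ representing the $y_i$ have product $f$. By cancellation, these polynomials are unique. Hence evaluation at $\alpha$ matches the decompositions of $f$ with those of $f(\alpha)$, and so it matches their factorizations.
\end{proof}

\subsection{Weak Perron Numbers}

For the remaining generators, binary polynomials need not be determined by their values. We use primes of a number field instead.

\begin{prop}\label{prop:perron}
The semidomain $S_\alpha$ has a full system of multisets of lengths in each of the following cases:
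\begin{enumerate}
\item $\alpha$ is weak Perron and $\alpha\notin\nn$;
\item $\alpha$ is of Perron type, $g\ge2$, and $S_\alpha$ is an FFS.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases $n:=|D_\alpha|\ge2$ and $R\cap C_\alpha\subseteq S_\alpha$. In case (1) this holds because $D_\alpha$ contains all conjugates and $1,\dots,\alpha^{n-1}$ is a $\zz$-basis of $R$. For $z\in V_\alpha^\times$, set
\[
\delta(z):=\max_{\rho\in D_\alpha}\big|\log|z(\rho)/z(\alpha)|\big|.
\]
Then $\delta(zz')\le\delta(z)+\delta(z')$, and $\delta$ is unchanged by inversion and by positive scalars. Every $y\in S_\alpha^*$ satisfies $|y(\rho)|\le y(\alpha)$ on $D_\alpha$. Therefore
\begin{equation}\label{eq:mono}
\delta(y)\le\delta(y')\quad\text{whenever $y$ divides $y'$ in $S_\alpha^*$}.
\end{equation}
In particular, $\delta$ vanishes on $S_\alpha^\times$.

\smallskip
\noindent\textsc{Claim.} There is $\delta_0>0$ such that each positive $u\in R^\times$ with $\delta(u)<\delta_0$ belongs to $S_\alpha^\times$.

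\smallskip
\noindent\textsc{Proof of Claim.} In case (1), $u$ is an algebraic integer with $\prod_\rho|u(\rho)|=1$. So only finitely many $u$ satisfy $\delta(u)\le1$, and $\delta(u)=0$ forces $u=1$.

In case (2), suppose that there are infinitely many positive $u_j\in R^\times$, distinct modulo $S_\alpha^\times$, with $\delta(u_j)\le1$. The set $\{z:\delta(z)\le1\}$ is compact modulo positive scalars, so we may assume that the $u_j$ converge modulo such scalars. Let $y:=1+\alpha+\dots+\alpha^{g-1}$. For a fixed large $j_0$ and all $j\ge j_0$, both $yu_j/u_{j_0}$ and $yu_{j_0}/u_j$ lie in $R\cap C_\alpha$. As in the proof of \cite[Theorem~6.9]{DGLP26}, this gives $y^2$ infinitely many nonassociate divisors, a contradiction.

Hence, for a small $\delta_0$, the positive units with $\delta(u)<\delta_0$ are those with $\delta(u)=0$, and they form a finite group modulo $S_\alpha^\times$. Such a unit $u$ therefore has a power in $K$. Choose $i$ such that the $i$th coefficient of $u$ is nonzero, and put $\gamma:=u\alpha^{-i}$. Then $\gamma$ is positive, has a power in $K$, and has nonzero trace over $K$. All its conjugates over $K$ have modulus $\gamma$, so taking the norm gives $\gamma^d\in K$ for $d=[K(\gamma):K]$. Its minimal polynomial is thus $x^d-\gamma^d$, and the nonzero trace forces $d=1$. So $u=\gamma\alpha^i\in S_\alpha^\times$, and the claim follows.

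\smallskip
By Lemma~\ref{lem:cyl}, we can choose $\theta\in\rr^\Omega$ such that $\theta_B:=\sum_{\omega\in B}\theta_\omega$ vanishes exactly when $B$ is a cylinder. Indeed, a generic vector orthogonal to all slab indicators has this property. Scale $\theta$ so that $|\theta_B|<\delta_0/2$ for all $B$. Choose $\kappa\in(0,\delta_0/2)$ smaller than every nonzero $|\theta_B|$.

Let $\xi:=1+\varepsilon(\alpha+\dots+\alpha^{n-1})\in V_\alpha$. Since $\xi^j=1+j\varepsilon(\alpha+\dots+\alpha^{n-1})+O(\varepsilon^2)$, we can fix $\varepsilon>0$ such that $\xi^j$ has positive coefficients and $\delta(\xi^j)<\kappa/2$ for $1\le j\le|\Omega|$. Let $e\in V_\alpha$ be the indicator function of the point $\alpha$, so that $\delta(\exp(te))=|t|$. The functions $\pi_\omega:=\xi\exp(\theta_\omega e)$ have the following properties:
\begin{enumerate}
\item[(i)] $\pi_\omega(\alpha)>0$ for every $\omega$;
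\item[(ii)] $\pi_B$ has positive coefficients for every slab $B$;
\item[(iii)] $\big|\delta(\pi_B)-|\theta_B|\big|<\kappa/2$ for every $B\subseteq\Omega$.
\end{enumerate}

These conditions are open, and they are unaffected when the $\pi_\omega$ are multiplied by positive scalars. Fix $m\in\nn$ with $m\oo\subseteq R$. The natural map $\rr\otimes L\to V_\alpha$ is surjective. By Theorem~\ref{thm:hecke}, we may therefore replace the $\pi_\omega$ by pairwise nonassociate prime elements of $\oo$ that lie in $1+m\oo\subseteq R$ and still satisfy (i)--(iii). They are independent modulo $S_\alpha^\times$, and (ii) gives $\pi_B\in S_\alpha$ for each slab $B$.

Suppose that $\pi_\Omega=yy'$ in $S_\alpha$. Then $y=u\pi_B$ and $y'=u^{-1}\pi_{\Omega\setminus B}$ for some $B\subseteq\Omega$ and some positive $u\in\oo^\times$. We have $u=y-u(\pi_B-1)\in R$, and likewise $u^{-1}\in R$. By \eqref{eq:mono} and (iii), $\delta(y)\le\delta(\pi_\Omega)<\kappa/2$. Hence
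\[
\delta(u)\le\delta(y)+\delta(\pi_B)<\kappa+|\theta_B|<\delta_0,
\]
and the claim gives $u\in S_\alpha^\times$. Now $\delta(\pi_B)=\delta(y)<\kappa/2$, so (iii) yields $|\theta_B|<\kappa$. Therefore $\theta_B=0$ and $B$ is a cylinder. Lemma~\ref{lem:grid} completes the proof.
\end{proof}

\subsection{The Dichotomy}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\alpha\in\cc$, and assume that $S_\alpha$ is an FFS or that $S_\alpha^\times=\{1\}$. Then the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $S_\alpha$ does not have a full system of multisets of lengths.
\item[(b)] $\alpha$ is algebraic, and either $\alpha$ has no positive conjugate, or $\alpha\in\nn$, or $\alpha^{-1}$ is conjugate to a Perron number with no other positive conjugate.
\item[(c)] $\zz[\alpha]=S_\alpha\cup-S_\alpha$.
\item[(d)] The set of distances of $S_\alpha$ is finite.
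\end{enumerate}
When they hold, $S_\alpha^*/S_\alpha^\times\cong\zz[\alpha]^*/\zz[\alpha]^\times$.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b): By Proposition~\ref{prop:nonperron}, $\alpha$ is algebraic. Suppose that it has a positive conjugate and does not belong to $\nn$. We may assume that it is normalized. Proposition~\ref{prop:nonperron} shows that $\max\{\alpha,\alpha^{-1}\}$ is weak Perron, and then Proposition~\ref{prop:perron}(1) shows that $\alpha<1$. Thus $\alpha$ is of Perron type. In particular $\alpha\in S_\alpha^\times$, so our assumption makes $S_\alpha$ an FFS. By Proposition~\ref{prop:perron}(2), $g=1$. Hence $\alpha^{-1}$ is a Perron number with no other positive conjugate.

\smallskip
(b) $\Rightarrow$ (c): This is clear for $\alpha\in\nn_0$. If $\alpha$ has no nonnegative conjugate, then $S_\alpha=R$. In the last case, we may assume that $\alpha$ is of Perron type with $g=1$, and Theorem~\ref{thm:known}(4) gives $S_\alpha=R\cap\rr_{\ge0}$.

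\smallskip
(c) $\Rightarrow$ (d): Since $1-x\notin\pm\nn_0[x]$, the number $\alpha$ is algebraic. Either $S_\alpha=R$, or $\alpha$ has a nonnegative conjugate and $R^*=\{\pm1\}\times S_\alpha^*$. This proves the final assertion of the theorem. The domain $R$ is Noetherian, its integral closure $\oo$ has finite class group, and its conductor has finite index in $\oo$. By \cite[Theorems~2.11.9 and~3.3.4]{GH06}, $R$ has finite catenary degree, and so it has a finite set of distances.

\smallskip
(d) $\Rightarrow$ (a): A full system contains the set of lengths $\{2,2+d\}$ for every $d\in\nn$.
\end{proof}

\begin{cor}
The conditions in Theorem~\ref{thm:main} are equivalent for every atomic $S_\alpha$ with $\alpha$ of degree at most $2$. If Schanuel's conjecture holds, they are equivalent for every atomic $S_\alpha$.
\end{cor}

\begin{proof}
Suppose that $S_\alpha$ has a nontrivial unit and is not an FFS. Then $\alpha$ is algebraic and nonzero. It has a positive conjugate, because $\zz[\alpha]$ has finite factorization by \cite[Proposition~6.4]{DGLP26}. So we may take $\alpha$ normalized. The nontrivial unit forces $\alpha<1$, and by Theorem~\ref{thm:known}, $\alpha$ is of Perron type with $g\ge2$. Under either hypothesis, Theorem~\ref{thm:transc} shows that $S_\alpha$ is not atomic.
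\end{proof}

\begin{example}
Each of $\nn_0[x]$, $\nn_0[\sqrt2]$, $\nn_0[(1+\sqrt5)/2]$, $\nn_0[3/2]$, and $\nn_0[5/6]$ has trivial units and fails condition (b). The semidomain $\nn_0[1/\sqrt2]$ is an FFS by Theorem~\ref{thm:known}(4) and also fails (b). All six therefore have full systems of multisets of lengths. In particular, their sets of distances equal $\nn$, and every rational number $r\ge1$ is the elasticity of one of their elements. On the other hand, $\nn_0[(\sqrt5-1)/2]$ satisfies (b), and it is factorial because the ring of integers of $\qq(\sqrt5)$ is. \hfill$\blacksquare$
\end{example}

\end{document}
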